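\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{esint}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Analytically one-dimensional planes by corrugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30L10, 30L99, 53C23, 28A78}

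\begin{document}

\begin{abstract}
David and Eriksson-Bique proved that if a certain fractal, the pillow space, is quasisymmetric to a Loewner space, then the unit square carries a quasisymmetric metric and a measure that make it a PI space of analytic dimension $1$.

We give a short, elementary proof of their theorem, in which the hypothesis is not needed. The metric and the measure come from repeatedly corrugating two smooth functions on the square. The resulting space has a $1$-Poincar\'e inequality and a global one-dimensional chart. Tiling the plane with copies of it answers a question of Kleiner and Schioppa.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The analytic dimension of metric surfaces}

A PI space is a complete metric space with a doubling measure and a Poincar\'e inequality. Cheeger \cite{Ch} showed that Lipschitz functions on such a space can be differentiated almost everywhere in suitable charts. The largest dimension of a chart is called the \emph{analytic dimension}. It is only loosely tied to topology: Kleiner and Schioppa \cite{KS} built PI spaces of analytic dimension $1$ and any topological dimension. Their examples are not manifolds, and they asked the following.

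\begin{question}[Kleiner--Schioppa \cite{KS}]\label{q:KS}
Is there a PI space of analytic dimension $1$ which, together with all pointed Gromov--Hausdorff limits of its rescalings, is homeomorphic to $\RR^2$?
\end{question}

Any PI space quasisymmetric to $\RR^2$ meets the topological requirement; see \cite[Section 1.2]{DEB}. David and Kleiner \cite{DK} showed that such a space has analytic dimension at most $2$, and that its two-dimensional charts are rectifiable. Eriksson-Bique and Le Donne \cite{EBLD} recently found new PI structures of analytic dimension $2$ on $\RR^d$ for $d\geq 3$. The planar problem is listed as open in \cite[Question 1.1]{EBM}.

\subsection{The pillow space and a conditional answer}

Cut the unit square into nine equal squares, and attach a second copy of the central one along its boundary. Doing the same in each of the ten resulting squares, and so on, gives in the limit the \emph{pillow space} of \cite{DEB}. A conjecture of Kleiner \cite{Kl}, now known to be false in general (see \cite{AEB} and the references there), predicts that it is quasisymmetric to a Loewner space. The main theorem of \cite{DEB} draws a consequence from this prediction.

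\begin{theorem}[David--Eriksson-Bique {\cite[Theorem 1.4]{DEB}}]\label{thm:DEB}
If the pillow space is quasisymmetric to an Ahlfors $Q$-regular $Q$-Loewner space, then $[0,1]^2$ carries a metric $\rho$ and a measure $\mu$ such that $([0,1]^2,\rho)$ is quasisymmetric to the Euclidean square and $([0,1]^2,\rho,\mu)$ is a PI space of analytic dimension $1$.
\end{theorem}

The proof in \cite{DEB} symmetrizes the Loewner metric and pushes its Poincar\'e inequality down to the square through a Lipschitz quotient map. It then excludes two-dimensional charts, using the rectifiability theorem of \cite{DK} and several blowups.

\subsection{New results}

We prove Theorem \ref{thm:DEB} by constructing $\rho$ and $\mu$ directly, with no reference to the pillow space.

\begin{theorem}\label{thm:main}
There are a metric $\rho$, a measure $\mu$ and a $\rho$-Lipschitz function $u$ on $\Sigma=[0,1]^2$ with the following properties.
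\begin{enumerate}[(i)]
\item The identity map from $(\Sigma,|\cdot|)$ to $(\Sigma,\rho)$ is quasisymmetric.
\item $(\Sigma,\rho,\mu)$ is a $1$-PI space.
\item Every $\rho$-Lipschitz function is differentiable $\mu$-almost everywhere with respect to $u$. Thus the analytic dimension is $1$.
\end{enumerate}
\end{theorem}

This contains the conclusion of Theorem \ref{thm:DEB}. The proof uses calculus and basic measure theory, including the Lebesgue differentiation theorem for doubling measures. It needs no result from \cite{DEB} or \cite{DK}, nor Cheeger's theorem. A reflection argument then answers Question \ref{q:KS}.

\begin{corollary}\label{cor:plane}
Some PI space of analytic dimension $1$ is quasisymmetric to $\RR^2$.
\end{corollary}

\subsection{Outline of the proof and organization of the paper}

Take two smooth functions $u,v$ on $\Sigma$ whose level curves cross at roughly $60^\circ$. We regard $|\nabla u|$ as a length element and the Jacobian of $u$ and $v$ as an area element. After the preliminaries of Section \ref{sec:prelims}, we show in Section \ref{sec:step} how to add a fine oscillation to $u$ and $v$ so that their level curves again cross at about $60^\circ$.

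This step has one useful effect. Any gradient can be corrected so that its component perpendicular to $\nabla u$ shrinks by a fixed factor. Likewise, any vector field can be corrected, without changing its divergence, so that its component across the level curves of $v$ shrinks by a fixed factor. Both statements come from a single computation.

In Section \ref{sec:limit} we iterate. The corrected bump functions stay uniformly Lipschitz for the changing length element, and they define $\rho$. The area elements give $\mu$. In Section \ref{sec:proof} the corrected vector fields, which in the limit run along the level curves of $v$, yield a Poincar\'e inequality involving only one partial derivative. Parts (ii) and (iii) of Theorem \ref{thm:main} both follow from it.

\subsection{Remarks on related constructions}

Adding ever faster one-dimensional oscillations is the method of Nash \cite{Nash} and of convex integration \cite{Gromov}. Our corrections are of the kind used for laminates in homogenization \cite{Milton}. Deforming a Euclidean metric by weights at many scales is familiar from Semmes \cite{Semmes}, and the collapse of a cotangent space to rank one from Kusuoka's work on the Sierpi\'nski gasket \cite{Kusuoka}. The closest precedent is \cite{KS}, from which we take the idea of proving one-dimensionality through a Poincar\'e inequality for a single ``horizontal'' derivative.

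We do not decide whether the pillow space is quasisymmetric to a Loewner space. Also, the conditional plane in \cite[Corollary 1.5]{DEB} has no blowup that is bi-Lipschitz to $\RR^2$. We do not claim this additional property for our plane, which is built on widely separated scales.

\section{Notation and preliminaries}\label{sec:prelims}

Constants written $C$, and those hidden in $\lesssim$ and $\approx$, are absolute. A term $O(\eps)$ is uniform on $\Sigma$, but may depend on all data fixed before $\eps$. We identify $\RR^2$ with $\CC$, so that gradients and vector fields are complex-valued functions and $\xi\cdot\zeta=\Re(\xi\bar\zeta)$. A function on $\Sigma$ is \emph{smooth} if it extends smoothly to the plane.

\subsection{Metric notions}

We use the definitions of \cite{DEB}. The identity map from $(X,d)$ to $(X,\rho)$ is \emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$,
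\[
\frac{\rho(x,y)}{\rho(x,z)}\leq \eta\left(\frac{d(x,y)}{d(x,z)}\right)\qquad\text{whenever } x\neq z.
\]
In this case, a measure that is doubling for $d$ is doubling for $\rho$. Indeed, if $s$ is the $d$-distance from $x$ to the complement of $B_\rho(x,R)$, then $B_d(x,s)\subseteq B_\rho(x,R)$ and $B_\rho(x,2R)\subseteq B_d(x,2s/\eta^{-1}(1/2))$.

Write $\Lip f(x)=\limsup_{y\to x}|f(y)-f(x)|/\rho(x,y)$ and $f_B=\fint_B f\,d\mu$. A complete space $(X,\rho,\mu)$ is a \emph{$p$-PI space} if $\mu$ is doubling and there is $K\geq1$ such that
\[
\fint_B|f-f_B|\,d\mu\leq K\diam(B)\left(\fint_{KB}(\Lip f)^p\,d\mu\right)^{1/p}
\]
for all balls $B$ and Lipschitz functions $f$. It is a \emph{PI space} if this holds for some finite $p\geq1$.

Let $u\colon X\to\RR$ be Lipschitz. A function $f$ is \emph{differentiable at $x$ with respect to $u$} if there is a unique $c\in\RR$ with $\Lip(f-cu)(x)=0$. If every Lipschitz function is differentiable almost everywhere in this sense, then $(X,u)$ is a one-dimensional chart covering $X$, and the analytic dimension is $1$.

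\subsection{Dyadic squares}

For $j\geq0$, let $\cD_j$ be the family of closed dyadic squares in $\Sigma$ of side $2^{-j}$. For $Q\in\cD_j$, let $\lambda Q$ be the intersection of $\Sigma$ with the closed concentric square of side $\lambda2^{-j}$. Fix a smooth $\psi_Q\colon\Sigma\to[0,1]$ that equals $1$ on $Q$, vanishes off $2Q$, and has $|\nabla\psi_Q|\lesssim2^j$.

Fix a smooth probability density with compact support in the interior of $\Sigma$. Let $\varphi_Q$ be the probability density on $Q$ obtained from it by translation and scaling, and put
\[
A_Qf=\int f\varphi_Q\,dx.
\]
Call $(Q,P)$ a \emph{link} if $Q\in\cD_j$, $P\in\cD_j\cup\cD_{j+1}$ and $P\subseteq3Q$. Since $\varphi_Q-\varphi_P$ has integral zero, there is a smooth vector field $T_{Q,P}$, compactly supported in the interior of the rectangle $3Q$, with
\begin{equation}\label{eq:T}
\dv T_{Q,P}=\varphi_Q-\varphi_P,\qquad |T_{Q,P}|\lesssim2^j.
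\end{equation}
The bound is uniform because there are only finitely many configurations $(Q,P,3Q)$ up to translation and scaling.

\section{Corrugating a pair of functions}\label{sec:step}

This section contains the single step that will be iterated, Lemma \ref{lem:step}. For smooth real functions $u,v$, put $J(u,v)=\nabla u\cdot i\nabla v$. Up to sign, this is their Jacobian.

\begin{definition}
A pair $(u,v)$ of smooth real functions on $\Sigma$ is \emph{admissible} if both gradients vanish nowhere, and $\arg(\nabla u/\nabla v)$ is either everywhere within $\pi/12$ of $\pi/3$ or everywhere within $\pi/12$ of $2\pi/3$.
\end{definition}

For an admissible pair, $J(u,v)\approx|\nabla u||\nabla v|$. We will oscillate in the direction that bisects the two gradients, so we need a phase function whose gradient has that direction. The next lemma is a form of a classical fact about first integrals of planar vector fields; see \cite{Kamke}.

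\begin{lemma}\label{lem:phase}
Let $\nu$ be a smooth unit vector field on $\Sigma$, and suppose that $i\nu\cdot\nabla u>0$ on $\Sigma$ for some smooth $u$. Then there are smooth real functions $S$ and $\gamma$ with $\nabla S=e^\gamma\nu$.
\end{lemma}
\begin{proof}
Extend $u$ and $Z=i\nu$ smoothly to the plane with compact support. After multiplying $Z$ by a cutoff, we have $Z\cdot\nabla u\geq0$ everywhere. Choose a compactly supported smooth $\chi\colon\RR^2\to[0,1]$ that equals $1$ near $\Sigma$ and on whose support $Z\cdot\nabla u>0$. Let $\Psi_t$ be the flow of $Z$. Since $u$ is bounded and nondecreasing along orbits, the total time an orbit spends in the support of $\chi$ is at most some fixed $t_0$.

Take a smooth $\zeta\colon\RR\to\RR$ with $\zeta(0)=1$ and $\zeta=0$ on $[1,\infty)$, and set
\[
\gamma(x)=\int_0^\infty(\dv Z)(\Psi_tx)\;\zeta\left(\int_0^t(1-\chi)(\Psi_rx)\,dr\right)dt.
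\]
The integrand vanishes for $t>t_0+1$, so $\gamma$ is smooth. For $x$ near $\Sigma$ and small $s>0$, we have $\gamma(x)=\int_0^s(\dv Z)(\Psi_tx)\,dt+\gamma(\Psi_sx)$. Hence $Z\cdot\nabla\gamma=-\dv Z$, that is, $\dv(e^\gamma Z)=0$ near $\Sigma$. So $-ie^\gamma Z$ is curl-free on a convex neighborhood of $\Sigma$, and is a gradient there.
\end{proof}

\begin{lemma}\label{lem:step}
There are absolute constants $C_0\geq1$ and $\kappa_0\in(0,1)$ as follows. Given an admissible pair $(u,v)$, there are admissible pairs $(u_\eps,v_\eps)$, defined for all small $\eps>0$, such that the following hold both for $z=u$ and for $z=v$.
\begin{enumerate}[(i)]
\item $z_\eps=z+O(\eps)$ and $C_0^{-1}|\nabla z|\leq|\nabla z_\eps|\leq C_0|\nabla z|$.
\item $\int_QJ(u_\eps,v_\eps)\,dx=\int_QJ(u,v)\,dx+O(\eps)$ for each dyadic square $Q$.
\item For each smooth $F\colon\Sigma\to\CC$ there is a smooth real function $h_\eps=O(\eps)$, vanishing wherever $F$ does, such that the function $F_\eps$ defined by
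\[
F\nabla z+\nabla h_\eps=F_\eps\nabla z_\eps
\]
satisfies
\[
|\Im F_\eps|\leq\kappa_0|\Im F|+O(\eps),\qquad |F_\eps-F|\leq C_0|\Im F|+O(\eps).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Passing from $(u,v)$ to $(-v,u)$ exchanges the two cases of admissibility and does not affect the claims. So we may assume that
\[
\nabla u=|\nabla u|e^{i\beta}\nu,\qquad\nabla v=|\nabla v|e^{-i\beta}\nu,\qquad |2\beta-\pi/3|\leq\pi/12,
\]
with $\beta$ smooth and $\nu$ a smooth unit field. Since $i\nu\cdot\nabla u=|\nabla u|\sin\beta>0$, Lemma \ref{lem:phase} provides a phase $S$.

Write $\langle\cdot\rangle$ for the mean over $t\in[0,2\pi]$. If $g(x,t)$ is smooth, real and $2\pi$-periodic in $t$, with $\langle g\rangle=0$, put
\[
H_\eps[g](x)=\frac{\eps}{|\nabla S(x)|}\int_0^{S(x)/\eps}g(x,t)\,dt.
\]
The primitive of $g$ in $t$ is periodic, so
\begin{equation}\label{eq:osc}
H_\eps[g]=O(\eps),\qquad\nabla H_\eps[g]=g\nu+O(\eps).
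\end{equation}
Here and below, in any formula involving $\eps$, functions of $(x,t)$ are evaluated at $t=S(x)/\eps$.

\emph{The new pair.} The gradients make angles $\pm\beta$ with $\nu$. We will change these angles to $\pm\pi/3+\alpha\sin t$, for a suitable amplitude $\alpha$. For $0\leq\alpha<\pi/3$, let
\[
M(\alpha)=\left\langle\cot\left(\frac\pi3+\alpha\sin t\right)\right\rangle=\left\langle\frac{\sqrt3}{1+2\cos(2\alpha\sin t)}\right\rangle.
\]
The second expression comes from averaging the values at $t$ and $-t$. It shows that $M(0)=1/\sqrt3$, that $M'>0$ on $(0,\pi/3)$, and that $M\to\infty$ as $\alpha\to\pi/3$. Since $1\leq\cot\beta\leq3$, the function $\alpha=M^{-1}(\cot\beta)$ is smooth on $\Sigma$ and takes values in a fixed compact subinterval of $(0,\pi/3)$.

Using upper signs for $z=u$ and lower signs for $z=v$, set
\[
\tau=\pm|\nabla z|\sin\beta,\qquad\sigma_0=\pm\cot\beta,\qquad\omega=\pm\frac\pi3+\alpha\sin t,\qquad\sigma=\cot\omega.
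\]
Then $\nabla z=\tau(\sigma_0+i)\nu$, and $\langle\sigma\rangle=\sigma_0$ by the choice of $\alpha$. Define $z_\eps=z+H_\eps[\tau(\sigma-\sigma_0)]$. By \eqref{eq:osc},
\begin{equation}\label{eq:newgrad}
\nabla z_\eps=\tau(\sigma+i)\nu+O(\eps)=|\nabla z|\,\frac{\sin\beta}{|\sin\omega|}\,e^{i\omega}\nu+O(\eps).
\end{equation}
As $|\sin\omega|\approx1$, this proves (i). It also gives $\arg(\nabla u_\eps/\nabla v_\eps)=2\pi/3+O(\eps)$, so the new pair is admissible. By Stokes' theorem, the difference of the integrals in (ii) is, up to sign,
\[
\int_{\partial Q}(v_\eps-v)\,du_\eps-\int_{\partial Q}(u_\eps-u)\,dv,
\]
which is $O(\eps)$ by (i).

\emph{The correction.} Let
\[
\kappa=\frac{1+\langle\sigma\rangle^2}{1+\langle\sigma^2\rangle}.
\]
This is a continuous function of $\alpha$ alone, and it is less than $1$ because $\sigma$ is not constant in $t$. By compactness, $\kappa\leq\kappa_0<1$. Given $F=a+ib$ with $a,b$ real, put
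\[
G=a+b(\sigma_0-\kappa\sigma)+i\kappa b.
\]
Multiplying out, we find that
\[
g:=G(\sigma+i)-F(\sigma_0+i)=a(\sigma-\sigma_0)+b\bigl(1+\sigma_0\sigma-\kappa(1+\sigma^2)\bigr).
\]
Thus $g$ is real, and $\langle g\rangle=0$ by the choice of $\kappa$. The function $h_\eps=H_\eps[\tau g]$ vanishes wherever $F$ does. By \eqref{eq:osc} and \eqref{eq:newgrad},
\[
F\nabla z+\nabla h_\eps=G\tau(\sigma+i)\nu+O(\eps)=G\nabla z_\eps+O(\eps).
\]
Hence $F_\eps=G+O(\eps)$. Since $\Im G=\kappa b$ and $|G-F|\lesssim|b|$, this proves (iii).
\end{proof}

\section{The metric and the measure}\label{sec:limit}

We now iterate Lemma \ref{lem:step}, correcting the functions $\psi_Q$ and the fields $T_{Q,P}$ along the way, and read off $\rho$ and $\mu$.

\subsection{The iteration}

Fix an integer $L\geq1$ with $C_0\leq2^{L/2}$. Start with linear functions $u_0,v_0$ with gradients $e^{i\pi/3}$ and $1$, and with $k_0=0$. Each pair $(u_{n+1},v_{n+1})$ will come from $(u_n,v_n)$ by Lemma \ref{lem:step}, with a value of $\eps$ specified below. Once $(u_n,v_n)$ is known, $n\geq1$, we choose an integer $k_n\geq k_{n-1}+L$ so large that
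\begin{equation}\label{eq:slow}
|\nabla z_n(y)-\nabla z_n(x)|\leq\tfrac12|\nabla z_n(x)|\quad\text{for } z\in\{u,v\},\ |x-y|\leq10\cdot2^{-k_n}.
\end{equation}
This holds for $n=0$ as well. Write $J_n=J(u_n,v_n)$ and $\mu_n=J_n\,dx$. For $k_{n-1}\leq j<k_n$, put $n(j)=n$ and
\[
r_j(x)=2^{-j}|\nabla u_n(x)|,\qquad m_j(x)=4^{-j}J_n(x).
\]
For $Q\in\cD_j$, let $r(Q)$ and $m(Q)$ be the values of $r_j$ and $m_j$ at the center of $Q$. They will be comparable to the diameter and the measure of $Q$.

By Lemma \ref{lem:step}(i) and by \eqref{eq:slow} at stage $n(j)-1$,
\begin{equation}\label{eq:near}
r_j(x)\approx r_j(y)\quad\text{and}\quad m_j(x)\approx m_j(y)\qquad\text{if }|x-y|\leq10\cdot2^{-j}.
\end{equation}
Since $n(j+s)-n(j)\leq1+s/L$, Lemma \ref{lem:step}(i) also gives
\begin{equation}\label{eq:decay}
m_{j+1}\approx m_j,\qquad 4^{-s}r_j\lesssim r_{j+s}\lesssim2^{-s/2}r_j\quad(s\geq0).
\end{equation}

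At stage $n=n(j)$, for each $Q\in\cD_j$ and each link $(Q,P)$, we introduce
\[
w_{Q,n}=r(Q)\,\psi_Q,\qquad T_{Q,P,n}=\frac{m(Q)}{r(Q)}\,T_{Q,P}.
\]
These will be updated at every later stage. At any stage $n$, the \emph{coefficient} of such a function $w$ is $F=\nabla w/\nabla u_n$, and the \emph{coefficient} of such a field $T$ is $F=T/(i\nabla v_n)$. By \eqref{eq:T} and \eqref{eq:near}, each coefficient satisfies $|F|\lesssim1$ when it is introduced.

It remains to describe the passage from stage $n$ to stage $n+1$. Let
\[
\delta_n=4^{-n}\,2^{-k_n}\min\{|\nabla u_l(x)|:l\leq n,\ x\in\Sigma\}.
\]
Then $\delta_n\leq4^{-n}$, $\sum_{l\geq n}\delta_l\leq2\delta_n$, and $\delta_n\leq r_j(x)$ whenever $j<k_n$. Only finitely many functions and fields have been introduced so far. Apply Lemma \ref{lem:step}(iii) to each of their coefficients, with $z=u_n$ for the functions and $z=v_n$ for the fields, and make the updates
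\[
w\mapsto w+h_\eps,\qquad T\mapsto T+i\nabla h_\eps.
\]
In both cases the new coefficient is $F_\eps$. Choose $\eps$ so small that:
\begin{itemize}
\item $|u_{n+1}-u_n|$, all the $|h_\eps|$, and all the error terms in Lemma \ref{lem:step}(iii) are at most $\delta_n$;
\item $e^{-\delta_n}\leq\mu_{n+1}(Q)/\mu_n(Q)\leq e^{\delta_n}$ for all $Q\in\cD_j$ with $j<k_n$.
\end{itemize}
This completes the construction.

\begin{lemma}\label{lem:limits}
Let $Q\in\cD_j$, let $(Q,P)$ be a link, and let $n\geq n(j)$.
\begin{enumerate}[(i)]
\item The functions $u_n$ and $w_{Q,n}$ lie within $2\delta_n$ of uniform limits $u$ and $w_Q$. Moreover, $w_Q=r(Q)$ on $Q$, $w_Q=0$ off $2Q$, and $|w_Q|\leq3r(Q)$.
\item $T_{Q,P,n}$ has compact support in the interior of $3Q$, and its divergence is $\frac{m(Q)}{r(Q)}(\varphi_Q-\varphi_P)$.
\item The coefficients $F_n$ of $w_{Q,n}$, or of $T_{Q,P,n}$, satisfy $|F_n|\lesssim1$ and converge uniformly to a real-valued function.
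\item $\mu_n(Q)\approx m(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $h_\eps$ vanishes wherever the corresponding coefficient does. So the updates never change $w_{Q,n}$ on $Q$ or off $2Q$, and never enlarge the support of $T_{Q,P,n}$. Together with $|h_\eps|\leq\delta_n$ and $\dv(i\nabla h_\eps)=0$, this gives (i) and (ii).

In the supremum norm, $\|\Im F_{n+1}\|\leq\kappa_0\|\Im F_n\|+\delta_n$, so $\sum_n\|\Im F_n\|\lesssim1$. Therefore
\[
\sum_n\|F_{n+1}-F_n\|\leq\sum_n\bigl(C_0\|\Im F_n\|+\delta_n\bigr)\lesssim1,
\]
which proves (iii). Part (iv) holds for $n=n(j)$ by \eqref{eq:near}, and persists because $\sum_n\delta_n\leq2$.
\end{proof}

\subsection{The metric}

Define
\[
\rho(x,y)=\sup_Q|w_Q(x)-w_Q(y)|,
\]
where $Q$ runs over all dyadic squares in $\Sigma$. The triangle inequality is automatic.

\begin{lemma}\label{lem:metric}
If $2^{-j}<|x-y|\leq2^{1-j}$, then
\begin{equation}\label{eq:rho}
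\rho(x,y)\approx r_j(x).
\end{equation}
Hence $\rho$ is a metric, and the identity map from $(\Sigma,|\cdot|)$ to $(\Sigma,\rho)$ is quasisymmetric. The function $u$ is $\rho$-Lipschitz, and $\Lip u\gtrsim1$ at every point.
\end{lemma}
\begin{proof}
If $Q\in\cD_{j+2}$ contains $x$, then $y\notin2Q$. So $\rho(x,y)\geq r(Q)\approx r_j(x)$.

For the upper bound, let $Q\in\cD_l$ and $n=n(j)$. If $l\leq j$, then $w_{Q,n}$ is defined, and on the segment $[x,y]$ we have $|\nabla w_{Q,n}|\lesssim|\nabla u_n|\approx2^jr_j(x)$. Thus
\[
|w_Q(x)-w_Q(y)|\lesssim r_j(x)+\delta_n\lesssim r_j(x).
\]
The same estimate applies to $u$. If $l>j$, then either $w_Q(x)=0$, or $x\in2Q$ and $|w_Q(x)|\lesssim r_l(x)\lesssim r_j(x)$. Likewise $|w_Q(y)|\lesssim r_j(y)\approx r_j(x)$.

This proves \eqref{eq:rho} and shows that $u$ is Lipschitz. By \eqref{eq:rho} and \eqref{eq:decay}, the identity is quasisymmetric with $\eta(t)=C\max\{t^{1/2},t^2\}$.

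Finally, fix $x$ and $n$, and choose a coordinate direction $e$ with $|\nabla u_n(x)\cdot e|\geq|\nabla u_n(x)|/\sqrt2$. One of the points $y=x\pm2^{-k_n-1}e$ lies in $\Sigma$. By \eqref{eq:slow},
\[
|u_n(y)-u_n(x)|\gtrsim2^{-k_n}|\nabla u_n(x)|\approx\rho(x,y).
\]
Since $|u-u_n|\leq2\delta_n\lesssim4^{-n}\rho(x,y)$, letting $n\to\infty$ gives $\Lip u(x)\gtrsim1$.
\end{proof}

\subsection{The measure}

The measures $\mu_n$ have bounded mass by Lemma \ref{lem:limits}(iv). Fix a subsequence along which they converge weakly, and call the limit $\mu$.

\begin{lemma}\label{lem:measure}
For each dyadic square $Q$ we have $\mu(Q)\approx m(Q)$, and $\mu$ is doubling for $\rho$. For each $\rho$-ball $B$ there is a dyadic square $Q$ with
\[
B\subseteq3Q,\qquad5Q\subseteq CB,\qquad r(Q)\lesssim\diam(B).
\]
\end{lemma}
\begin{proof}
The square $Q$ is closed and lies in the interior of $3Q$ relative to $\Sigma$. So, along the subsequence,
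\[
m(Q)\lesssim\limsup\mu_n(Q)\leq\mu(Q)\leq\liminf\mu_n(3Q)\lesssim m(Q).
\]
By \eqref{eq:near} and \eqref{eq:decay}, $\mu$ is doubling for the Euclidean metric, and hence for $\rho$.

Let $B$ have center $x$. Take $j$ maximal such that $B\subseteq3Q$ for some $Q\in\cD_j$ containing $x$. By maximality, some $y\in B$ has $|x-y|\geq2^{-j-1}$, so $r(Q)\lesssim\rho(x,y)$. Thus $r(Q)$ is at most a constant times both the radius and the diameter of $B$. By \eqref{eq:rho}, all points of $5Q$ lie within $\rho$-distance $Cr(Q)$ of $x$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:plane}}\label{sec:proof}

From now on, balls and Lipschitz functions are taken with respect to $\rho$. The next lemma produces the derivative of a Lipschitz function along the level curves of the $v_n$, and shows that this one derivative controls the function.

\begin{lemma}\label{lem:horizontal}
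For every Lipschitz function $f$ there is $f'\in L^\infty(\mu)$ as follows. For every $c\in\RR$, the function $g=f-cu$ satisfies
\begin{align}
|A_Pg-A_Qg|&\lesssim\frac{r(Q)}{m(Q)}\int_{3Q}|f'-c|\,d\mu&&\text{for all links }(Q,P),\label{eq:link}\\
\fint_B|g-g_B|\,d\mu&\lesssim\diam(B)\fint_{CB}|f'-c|\,d\mu&&\text{for all balls }B.\label{eq:HPI}
\end{align}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the Lipschitz constant of $f$. Extend $f$ to the plane by composing it with the Euclidean nearest-point projection onto $\Sigma$. Let $f_n$ be its convolution with a standard mollifier at scale $2^{-k_n}$. Then $f_n\to f$ uniformly, and by \eqref{eq:rho},
\[
|\nabla f_n|\lesssim\Lambda\,2^{k_n}r_{k_n}\approx\Lambda|\nabla u_n|\quad\text{on }\Sigma.
\]
Hence $|J(f_n,v_n)|\lesssim\Lambda J_n$. Along a subsequence of the one defining $\mu$, the signed measures $J(f_n,v_n)\,dx$ therefore converge weakly to $f'\mu$ for some $f'\in L^\infty(\mu)$. We work along this subsequence.

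Put $g_n=f_n-cu_n$. Then $g_n\to g$ uniformly, $|\nabla g_n|\lesssim(\Lambda+|c|)|\nabla u_n|$, and $J(g_n,v_n)\,dx$ converges weakly to $(f'-c)\mu$. Fix a link, and write $T_{Q,P,n}=iF_n\nabla v_n$. By Lemma \ref{lem:limits}(ii) and integration by parts,
\begin{align*}
\frac{m(Q)}{r(Q)}(A_Pg_n-A_Qg_n)&=\int\nabla g_n\cdot T_{Q,P,n}\,dx\\
&=\int(\Re F_n)\,J(g_n,v_n)\,dx-\int(\Im F_n)\,\nabla g_n\cdot\nabla v_n\,dx.
\end{align*}
By Lemma \ref{lem:limits}, $F_n$ converges uniformly to a continuous real function $F$ that vanishes off $3Q$ and has $|F|\lesssim1$. The last integral is at most $C(\Lambda+|c|)\|\Im F_n\|\,\mu_n(\Sigma)$ in absolute value, so it tends to $0$. The other one tends to $\int F\,(f'-c)\,d\mu$. This proves \eqref{eq:link}.

The rest is the usual telescoping argument; compare \cite{HaK}. Let $x\in Q\in\cD_j$, and choose nested squares $Q_s\in\cD_{j+s}$ containing $x$, with $Q_0=Q$. Since $A_{Q_s}g\to g(x)$, \eqref{eq:link} and \eqref{eq:decay} give
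\begin{equation}\label{eq:telescope}
|g(x)-A_Qg|\lesssim r(Q)\sum_{s\geq0}\frac{2^{-s/2}}{m(Q_s)}\int_{3Q_s}|f'-c|\,d\mu.
\end{equation}
Integrate over $x\in Q$. The squares $P\in\cD_{j+s}$ inside $Q$ have $\mu(P)\approx m(P)$, and the sets $3P\subseteq3Q$ have bounded overlap. Hence
\[
\int_Q|g-A_Qg|\,d\mu\lesssim r(Q)\int_{3Q}|f'-c|\,d\mu.
\]
Apply this to each of the at most nine squares of $\cD_j$ in $3Q$, and compare their averages with $A_Qg$ by \eqref{eq:link}. We obtain
\[
\int_{3Q}|g-A_Qg|\,d\mu\lesssim r(Q)\int_{5Q}|f'-c|\,d\mu.
\]
Now \eqref{eq:HPI} follows from Lemma \ref{lem:measure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, and hence of Theorem \ref{thm:DEB}]
Part (i) is in Lemma \ref{lem:metric}. In particular, $(\Sigma,\rho)$ is compact.

Let $f$ be Lipschitz. Since $\mu$ is doubling, $\mu$-almost every $x$ is a Lebesgue point of $f'$ \cite[Chapter 1]{He}. Fix such an $x$, and let $c=f'(x)$, $g=f-cu$ and $B=B_\rho(x,R)$. By \eqref{eq:HPI}, $\fint_B|g-g_B|\,d\mu=o(R)$ as $R\to0$. Let $\Lambda$ be the Lipschitz constant of $g$. For $y\in\frac12B$ and $0<t<\frac12$, the doubling property gives
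\[
|g(y)-g_B|\leq\Lambda tR+\fint_{B_\rho(y,tR)}|g-g_B|\,d\mu\leq\Lambda tR+C_t\,o(R),
\]
uniformly in $y$, where $C_t$ depends only on $t$. As $t$ is arbitrary, $\Lip(f-cu)(x)=0$. No other value of $c$ has this property, because $\Lip u(x)>0$. This proves (iii).

At the same points,
\begin{equation}\label{eq:lipbound}
\Lip f(x)=|f'(x)|\Lip u(x)\gtrsim|f'(x)|.
\end{equation}
So \eqref{eq:HPI} with $c=0$ is the $1$-Poincar\'e inequality, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
Call the integer translates of $\Sigma$ \emph{tiles}. Let $\Pi\colon\RR^2\to\Sigma$ be the folding map, which is the identity on $\Sigma$ and is invariant under reflection in the lines of the integer grid. Let $\hat\mu$ be the sum of the reflected copies of $\mu$. Set
\[
\hat\rho(x,y)=\inf\sum_l\rho(\Pi x_l,\Pi x_{l+1}),
\]
the infimum being over chains from $x$ to $y$ in which consecutive points share a tile. Then $\Pi$ is $1$-Lipschitz from $\hat\rho$ to $\rho$, and is an isometry on each tile. Extend $r_j$ and $m_j$ to the plane by composing with $\Pi$, and put $r_j=2^{-j}$ and $m_j=4^{-j}$ for $j<0$. Then \eqref{eq:near} and \eqref{eq:decay} hold for all $j\in\ZZ$, and a dyadic square of side $2^{-j}$ has $\hat\mu$-measure comparable to $m_j$.

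We claim that \eqref{eq:rho} holds for $\hat\rho$ and all $j\in\ZZ$. For the upper bound, cut the segment $[x,y]$ at the grid lines. For the lower bound, first let $|x-y|\leq8$, and take $Q\in\cD_{\max\{j,0\}+3}$ containing $\Pi x$. The component $E$ of $\Pi^{-1}(2Q)$ containing $x$ is too small to contain $y$. On each tile, the function $\mathbf 1_E\cdot(w_Q\circ\Pi)$ equals either $w_Q\circ\Pi$ or $0$, so it is $1$-Lipschitz for $\hat\rho$. Hence $\hat\rho(x,y)\geq r(Q)\approx r_j(x)$. If $|x-y|>8$, then any chain from $x$ to $y$ crosses at least a constant times $|x-y|$ parallel strips of the grid. Each crossing costs at least the $\rho$-distance between two opposite sides of $\Sigma$. This proves the claim.

As before, it follows that $\hat\rho$ is quasisymmetric to the Euclidean metric, that $\hat\mu$ is doubling, and that the statement about balls in Lemma \ref{lem:measure} holds with dyadic squares of all sizes. The grid lines are porous, hence $\hat\mu$-null by the Lebesgue density theorem. So Theorem \ref{thm:main}(iii), applied in each tile, shows that $u\circ\Pi$ is a global one-dimensional chart.

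It remains to prove a Poincar\'e inequality. Let $f$ be Lipschitz, and let $Q$ be a dyadic square inside a tile. In \eqref{eq:telescope} we have $m(Q)\lesssim C^sm(Q_s)$. Fix $p$ so large that $C^{1/p}<\sqrt2$. Then \eqref{eq:telescope} with $c=0$, \eqref{eq:lipbound} and H\"older's inequality give
\begin{equation}\label{eq:morrey}
\osc_Qf\lesssim r(Q)\left(\fint_{3Q}(\Lip f)^p\,d\hat\mu\right)^{1/p},
\end{equation}
where $3Q$ is taken within the tile.

A ball $B$ lies in a $3\times3$ block of dyadic squares of side $2^{-j}$, with $r_j\lesssim\diam(B)$, whose $5\times5$ enlargement lies in $CB$. If $j\geq0$, adding \eqref{eq:morrey} over the nine squares gives the $p$-Poincar\'e inequality on $B$. If $j<0$, the block consists of $N^2$ tiles with $N\lesssim\diam(B)$, and $\hat\mu(B)\approx N^2$. Join the vertices of the block by paths made of one horizontal and one vertical segment, and average over all pairs of vertices. This gives
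\[
\fint_B|f-f_B|\,d\hat\mu\lesssim N\cdot\frac1{N^2}\sum_{Q}\osc_Qf,
\]
where the sum is over the tiles of the block. Now \eqref{eq:morrey} and H\"older's inequality finish the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEB} R. Anttila and S. Eriksson-Bique, \emph{Cartesian products of Sierpi\'nski carpets do not attain their conformal dimension}, arXiv:2604.19600.

\bibitem{Ch} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.

\bibitem{DEB} G. C. David and S. Eriksson-Bique, \emph{Analytically one-dimensional planes and the Combinatorial Loewner Property}, arXiv:2408.17279.

\bibitem{DK} G. C. David and B. Kleiner, \emph{Rectifiability of planes and Alberti representations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019).

\bibitem{EBLD} S. Eriksson-Bique and E. Le Donne, \emph{Non-smooth sub-Riemannian manifolds with non-integer dimension and a Poincar\'e inequality}, arXiv:2610.17863.

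\bibitem{EBM} S. Eriksson-Bique and M. Murugan, \emph{Martingale and analytic dimensions}, arXiv:2609.38583.

\bibitem{Gromov} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{HaK} P. Haj\l asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no. 688.

\bibitem{He} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem{Kamke} E. Kamke, \emph{\"Uber die partielle Differentialgleichung $f(x,y)z_x+g(x,y)z_y=h(x,y)$}, Math. Z. \textbf{41} (1936).

\bibitem{Kl} B. Kleiner, \emph{The asymptotic geometry of negatively curved spaces: uniformization, geometrization and rigidity}, International Congress of Mathematicians, Vol. II, Eur. Math. Soc., 2006, 743--768.

\bibitem{KS} B. Kleiner and A. Schioppa, \emph{PI spaces with analytic dimension 1 and arbitrary topological dimension}, arXiv:1504.06646.

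\bibitem{Kusuoka} S. Kusuoka, \emph{Dirichlet forms on fractals and products of random matrices}, Publ. Res. Inst. Math. Sci. \textbf{25} (1989), 659--680.

\bibitem{Milton} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

\bibitem{Semmes} S. Semmes, \emph{On the nonexistence of bilipschitz parameterizations and geometric problems about $A_\infty$-weights}, Rev. Mat. Iberoamericana \textbf{12} (1996), 337--410.

\end{thebibliography}

\end{document}
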